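# Certification of Identical Particle Entanglement and the Limits of Semidefinite Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the antisymmetric negativity of Becher *et al.* to a complete sequence of semidefinite programs for any number of fermions, and determine how far such programs can go. The original quantity vanishes on double-well states from which loss in one well produces an almost perfect singlet. Level $k$ of the new sequence bounds the extractable pair entanglement up to an error $1/[4(k-1)^2]$, independently of the numbers of particles and modes. Some error is unavoidable: every semidefinite test that accepts all Slater determinants also accepts states that can be filtered arbitrarily close to any chosen pure state. Identical fermions therefore have no counterpart of the filter-invariant Peres criterion. A stretched-exponential lower bound on all semidefinite tests shows that the cost of our sequence is optimal up to the power in the exponent.

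---

For distinguishable particles, the partial transpose gives an entanglement test that is both cheap and operationally meaningful [1]. It is a single semidefinite constraint, and a state that satisfies it cannot be turned into a good singlet by local filtering, however small the probability of success. Its violation defines the negativity $\mathcal N$, a computable entanglement monotone [2].

For identical fermions, the unentangled states are the mixtures of Slater determinants [3,4]. An exact nonlinear criterion is known for two particles in four modes [4]. Other approaches include a shifted negativity [5], particle-based partial transposes [6], and a complete hierarchy whose error bound grows with the dimension [7]. Building on Ref. [8], Becher *et al.* [9] introduced and measured the antisymmetric negativity of a pair,

$$
\mathcal{AN}(\rho)=\min\{\mathcal N(\sigma):\ P_{\mathcal A}\sigma P_{\mathcal A}=\rho/2\}. \tag{1}
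$$

Here $P_{\mathcal A}$ is the antisymmetriser and $\sigma$ ranges over states without exchange symmetry. Equation (1) is a semidefinite program (SDP) and vanishes on unentangled states. This leaves open what a vanishing value guarantees.

Here we answer this question and construct a stronger quantity with an explicit guarantee. We show that (i) the $\mathcal{AN}$ is neither faithful nor monotone, even in a double well; (ii) an extension to any particle number is complete and has a dimension-independent error; (iii) no SDP removes this error; and (iv) no SDP reduces it at polynomial cost. All results are analytical and are proved in the Methods.

We consider $N$ fermions in $d$ modes, $2\le N\le d-2$, and write

$$
u_1\wedge\dots\wedge u_N=\sqrt{N!}\,P_{\mathcal A}\,u_1\otimes\dots\otimes u_N,\qquad [v]=|v\rangle\langle v|.
$$

A *filter* is a contraction $g$ on $\mathbb C^d$, acting as $\hat g=g^{\otimes N}$. It describes one-body unitaries and mode-dependent loss, followed by postselection on the atom number. Filters preserve mixtures of Slater determinants. The maximally entangled pair in $2r$ modes is $\omega_r=r^{-1/2}\sum_{j=1}^r e_{2j-1}\wedge e_{2j}$.

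On pure states the $\mathcal{AN}$ behaves well. The Breuer–Hall witness [10] gives

$$
\mathcal{AN}(\rho)\ge \frac{r\langle\omega_r|\rho|\omega_r\rangle-1}{2}\quad(d=2r),
\qquad
\mathcal{AN}([\psi])=\frac{(\sum_j z_j)^2-1}{2}, \tag{2}
$$

where $z_j\ge0$ are the Slater coefficients of $\psi$. We use these elementary relations only as a baseline.

Mixed states are different. Label the double-well modes $(1,2,3,4)=(L{\uparrow},R{\downarrow},R{\uparrow},L{\downarrow})$. Then $\omega=\omega_2$ is the singlet, $\omega'=(e_1\wedge e_2-e_3\wedge e_4)/\sqrt2$ is a triplet, and $e_1\wedge e_4$ is a doubly occupied left well. For every $\lambda>1$, the state

$$
\rho_\lambda=\frac{(1+\beta)[\omega]+\beta[\omega']+\lambda[e_1\wedge e_4]}{1+2\beta+\lambda},
\qquad \beta=\frac{2\lambda}{\lambda^2-1}, \tag{3}
$$

has $\mathcal{AN}(\rho_\lambda)=0$. Now let atoms in the left well survive with probability $\tau$. The first two terms are multiplied by $\tau$ and the third by $\tau^2$. As $\tau\to0$, the singlet fidelity tends to $(1+\beta)/(1+2\beta)$, which exceeds $1/2$ and approaches one for large $\lambda$. Thus $\rho_\lambda$ is entangled, and by Eq. (2) postselected loss raises its $\mathcal{AN}$ from zero. The agreement with the spin-mode negativity observed in Ref. [9] does not extend to general mixed states.

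To detect such states we strengthen the negativity inside Eq. (1), using symmetric extensions [11,12]. Let $\Omega$ be a Hermitian operator on $(\mathrm{Sym}^{2k}\mathbb C^d)^{\otimes N}$, which holds $2k$ copies of each labelled particle. Let $\Gamma$ transpose $k$ copies of each particle. Define $\mathcal C_k$ as the cone of marginals, on one copy of each particle, of all such $\Omega$ with $\Omega^\Gamma\ge0$. The *extended antisymmetric negativity* is

$$
\mathcal{AN}^{(k)}(\rho)=\min\Big\{\operatorname{Tr}\sigma_-:\ \sigma=\sigma_+-\sigma_-\ge0,\ \operatorname{Tr}\sigma=1,\ \sigma_\pm\in\mathcal C_k,\ P_{\mathcal A}\sigma P_{\mathcal A}=\frac{\rho}{N!}\Big\}. \tag{4}
$$

This is an SDP whose blocks have dimension at most $d^{2kN}$.

An *extraction* is any linear contraction $G:\Lambda^N\mathbb C^d\to\Lambda^2\mathbb C^{2r}$ that maps Slater determinants to multiples of Slater determinants. An example is a filter combined with the detection of $N-2$ atoms in specified modes. Its success probability $p$ and fidelity $f$ are given by $p=\operatorname{Tr}G\rho G^\dagger$ and $pf=\langle\omega_r|G\rho G^\dagger|\omega_r\rangle$. Unentangled states have $f\le1/r$.

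**Theorem 1.**

(a) $\mathcal{AN}^{(k)}$ is nondecreasing in $k$. For $N=2$ it is at least $\mathcal{AN}$.

(b) A state is a mixture of Slater determinants if and only if $\mathcal{AN}^{(k)}=0$ for all $k$.

(c) For all $N,d,r$, all $k\ge2$, every state and every extraction,

$$
p\,(rf-1)\le(1+\delta_k)\,\mathcal{AN}^{(k)}(\rho)+\delta_k,\qquad \delta_k=\frac1{4(k-1)^2}. \tag{5}
$$

For example, $\rho_3$ mixes singlet, triplet and double occupancy in the ratio $7:3:12$. With $\tau=1/6$ it gives $p(2f-1)=1/66>\delta_6$. Hence $\mathcal{AN}^{(6)}(\rho_3)>0$, although $\mathcal{AN}(\rho_3)=0$.

Symmetric extensions of two distinguishable particles converge in trace norm as $k^{-2}$ when one party is extended [12], and as $k^{-4}$ when both are [13]. The constants in those bounds grow with the dimension. Equation (5) controls extractable entanglement rather than trace distance, and its constant depends on none of $N$, $d$ and $r$.

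Could a better SDP achieve zero error, as the Peres criterion does for singlets of distinguishable particles? Call a set $K$ of density matrices a *semidefinite test of size $n$* if

$$
K=\{\mathcal L(Y):\ Y\ge0,\ \mathcal B(Y)=b\},
$$

where $Y$ is a real symmetric $n\times n$ matrix and $\mathcal L,\mathcal B$ are linear. Call it *sound* if it contains every Slater determinant. The zero sets of Eqs. (1) and (4), and of the three-particle quantities $\mathcal{AN}_2$ and $\mathcal{AN}_3$ of Ref. [9], are sound tests. Any criterion requiring a linear image of $\rho$ to be positive is also a semidefinite test.

**Theorem 2.** Let $K$ be a sound semidefinite test of any size. For every unit vector $\psi\in\Lambda^N\mathbb C^d$ and every $\epsilon>0$, there are a state $\rho\in K$ and an invertible filter $g$ such that

$$
\langle\psi|\hat g\rho\hat g^\dagger|\psi\rangle>(1-\epsilon)\operatorname{Tr}\hat g\rho\hat g^\dagger .
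$$

If $K$ is preserved by filters, its closure therefore contains all pure states. By convexity, $K$ then contains every state of full rank. So an entanglement monotone whose zero set is a sound semidefinite test must vanish on all full-rank states. It also follows that no proper, closed, filter-invariant class containing the Slater determinants has a semidefinite description. This covers the unentangled states, the proper classes of bounded Slater number, and the biseparable states of the triple well.

The closest earlier result is Fawzi's theorem that separable states beyond $2\times3$ have no semidefinite description [14], which rests on Scheiderer's obstruction [15]. It excludes an *exact* description of unentangled fermion pairs for $d\ge6$, since these contain the separable $3\times3$ states as a face. Theorem 2 already applies in the double well, and it excludes every nontrivial filter-invariant *relaxation*. The latter statement is false for distinguishable particles.

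The obstruction persists if one only asks to detect singlets that can be extracted with appreciable probability.

**Theorem 3.** Fix $F\in(1/2,1)$. There are constants $c,M_0>0$, depending only on $F$, with the following property. Let $K$ be a sound semidefinite test of size $n$ for two fermions in $d$ modes. Suppose that $K$ contains no state from which a filter produces $\omega$ with fidelity at least $F$ and probability at least $p$. If $\min(d,1/p)\ge M_0$, then

$$
n\ge\exp\big[\min(d,1/p)^{c}\big]. \tag{6}
$$

By Eq. (5), the test $\mathcal{AN}^{(k)}=0$ performs this task with size $d^{O(p^{-1/2})}$. For $d$ of order $1/p$, the optimal size among all SDPs is therefore $\exp[p^{-\Theta(1)}]$. Earlier size bounds concern approximations of the whole separable set [16]. The distinguishable-particle version of the present task is solved by the partial transpose with size $O(d^2)$, for every $p$.

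In summary, the antisymmetric negativity extends to a complete sequence of SDPs for any number of fermions, with a guarantee that does not deteriorate with system size. No single SDP is both nontrivial and invariant under filters, and approximating this invariance has a stretched-exponential cost. We have not determined the optimal power in Eq. (6). Nonlinear criteria, such as that of Ref. [4], lie outside the scope of Theorems 2 and 3.

## METHODS

### Antisymmetric Negativity of Pure States

Let $d=2r$. Define $J=\sum_j(e_{2j-1}e_{2j}^T-e_{2j}e_{2j-1}^T)$ and $\Phi=d^{-1/2}\sum_i e_i\otimes e_i$, and let $\mathbb F$ be the swap. The operator

$$
Q=(1\otimes J)P_{\mathcal A}(1\otimes J)^T-[\Phi]
$$

is a projector, with partial transpose $Q^{T_2}=(1-d[\omega_r])/2-\mathbb F/d$. Any $\sigma$ allowed in Eq. (1) has $\operatorname{Tr}\mathbb F\sigma=0$. Hence

$$
\mathcal N(\sigma)\ge-\operatorname{Tr}Q^{T_2}\sigma=\tfrac12\big(r\langle\omega_r|\rho|\omega_r\rangle-1\big).
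$$

For $\psi=\sum_jz_j\,e_{2j-1}\wedge e_{2j}$ we have $r|\langle\omega_r|\psi\rangle|^2=(\sum_jz_j)^2$, after adding an empty mode if $d$ is odd. The choice $\sigma=[\sum_jz_j\,e_{2j-1}\otimes e_{2j}]$ attains the bound. This proves Eq. (2).

### A Hidden Singlet in the Double Well

Abbreviate $e_i\otimes e_j$ by $ij$, and set

$$
\begin{aligned}
\tilde\sigma={}&[12+34]+[21+43]+\beta[12-21]+\beta[34-43]+\lambda[14-41]+\lambda^{-1}[23+32]\\
&+(\beta+\lambda)([11]+[44])+(\beta-\lambda^{-1})([22]+[33]).
\end{aligned}
$$

All coefficients are positive. With $Z=1+2\beta+\lambda$, one finds $\operatorname{Tr}\tilde\sigma=4Z$ and $P_{\mathcal A}\tilde\sigma P_{\mathcal A}=2Z\rho_\lambda$. So $\tilde\sigma/(4Z)$ is allowed in Eq. (1).

Apart from nonnegative diagonal entries, its partial transpose has three blocks. On $\{14,32\}$ and on $\{41,23\}$ the block of $\tilde\sigma^{T_2}$ is
$\begin{pmatrix}\lambda&1\\1&\lambda^{-1}\end{pmatrix}\ge0$. On the vectors $\sum_ix_i\,e_i\otimes e_i$ it is the quadratic form

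$$
\beta|x_2-x_1|^2+\lambda|x_1-x_4|^2+\beta|x_4-x_3|^2-\lambda^{-1}|x_2-x_3|^2 .
$$

This is nonnegative by the Cauchy–Schwarz inequality, because $2/\beta+1/\lambda=\lambda$. Therefore $\mathcal{AN}(\rho_\lambda)=0$.

### Extended Antisymmetric Negativity

**Proof of Theorem 1(a).** The cone $\mathcal C_k$ contains all separable positive operators, and these span the Hermitian operators. The state $\sigma=\rho/N!+(1-1/N!)[e_1]^{\otimes N}$ is therefore feasible in Eq. (4). The minimum is attained, because $\Omega^\Gamma\ge0$ and a bound on the trace confine $\Omega$ to a compact set.

Tracing out one transposed and one untransposed copy of each particle gives $\mathcal C_{k+1}\subset\mathcal C_k$. Every partial transpose of an element of $\mathcal C_k$, including the element itself, is a marginal of $\Omega^\Gamma$ and is positive. For $N=2$, the decomposition $\sigma^{T_2}=\sigma_+^{T_2}-\sigma_-^{T_2}$ thus gives $\mathcal N(\sigma)\le\operatorname{Tr}\sigma_-$, as in Ref. [2]. ∎

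**Proof of Theorem 1(b).** For a mixture of Slater determinants, take $\sigma$ to be the corresponding mixture of products of orthonormal orbitals, with $\sigma_-=0$.

Conversely, suppose that $\mathcal{AN}^{(k)}(\rho)=0$ for all $k$. Then there are feasible states $\sigma_k\in\mathcal C_k$, with extensions $\Omega_k$. The expectation of $\Omega_k$ in $\bigotimes_ix_i^{\otimes2k}$ is an expectation of $\Omega_k^\Gamma$, so it is nonnegative. Integrate $\bigotimes_i[x_i]$ against this function over unit vectors $x_i$. The standard coherent-state integral [12] shows that the normalised result is

$$
\Delta_k^{\otimes N}(\sigma_k),\qquad \Delta_k(X)=\frac{2kX+(\operatorname{Tr}X)\,1}{2k+d}.
$$

These states are fully separable, and $\Delta_k$ tends to the identity map. Any limit point $\sigma$ of the $\sigma_k$ is thus fully separable and satisfies $P_{\mathcal A}\sigma P_{\mathcal A}=\rho/N!$. Since $P_{\mathcal A}$ maps product vectors to multiples of Slater determinants, $\rho$ is unentangled. ∎

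**Proof of Theorem 1(c).** We construct an explicit sum-of-squares certificate. The use of Chebyshev polynomials is in the spirit of Stengle [17].

*Positive functionals.* An extension $\Omega$ of $\sigma'\in\mathcal C_k$ can be written as $\sum_jc_j\bigotimes_i[u_i^{(j)}]^{\otimes2k}$, with real $c_j$ and unit vectors $u_i^{(j)}$. For functions $h$ of $N$ unit vectors, put $L(h)=\sum_jc_jh(u^{(j)})$. Then $L(\langle u|V|u\rangle)=\operatorname{Tr}V\sigma'$, where $u=u_1\otimes\dots\otimes u_N$.

Call $q$ *admissible* if, on unit vectors, it equals a polynomial that is homogeneous of some bidegree at most $(k,k)$ in each pair $(u_i,\bar u_i)$. For bidegree exactly $(k,k)$, the number $L(|q|^2)$ is an expectation of $\Omega^\Gamma$. Lower bidegrees reduce to this case by multiplying $|q|^2$ by factors $\|u_i\|^2=1$. Hence $L(|q|^2)\ge0$ for all admissible $q$.

*Elementary squares.* Put

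$$
S=u_1\wedge\dots\wedge u_N,\quad A=GS,\quad t=\|A\|^2,\quad y=\sqrt r\,\langle\omega_r|A\rangle,\quad v=t-|y|^2 .
$$

Let $c(u)$ be the annihilation operator of the orbital $u$. The anticommutation relations give

$$
1-t=\|(1-G^\dagger G)^{1/2}S\|^2+\sum_{i=2}^N\|c(u_i)\,u_1\wedge\dots\wedge u_{i-1}\|^2 . \tag{7}
$$

Each vector here has total degree at most one in each $(u_i,\bar u_i)$.

By assumption $A=a\wedge b$ for some vectors $a,b$, and then $y=a^TJb$. The vector $\tilde A=(J\otimes J)\bar A=J\bar a\wedge J\bar b$ satisfies $\|\tilde A\|^2=t$ and $\langle\tilde A|A\rangle=y^2$. Therefore

$$
|y|^2v=\tfrac12\|\bar yA-y\tilde A\|^2,\qquad tv=v^2+|y|^2v . \tag{8}
$$

In particular $v\ge0$, which is the bound $f\le1/r$ for unentangled states.

For a real polynomial $P(t)=1-tR(t)$, define

$$
\Sigma_P=\frac{v+|y|^2P(t)^2}{t}=\big(1-|y|^2R(t)\big)^2+|y|^2v\,R(t)^2 .
$$

By Eq. (8), this is a sum of squared moduli of polynomials of bidegree at most $(\deg P,\deg P)$. Their terms are made homogeneous by inserting factors $\|u_i\|^2$.

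*The certificate.* Let $m=k-1$. With the Chebyshev polynomials $T_m$ and $U_{m-1}$, put

$$
T(t)=T_m(1-2t),\qquad U(t)=U_{m-1}(1-2t)/m .
$$

Both equal one at $t=0$. The identity $T_m(x)^2+(1-x^2)U_{m-1}(x)^2=1$ becomes $\delta_kT^2+t(1-t)U^2=\delta_k$. Substituting it gives

$$
v+\delta_k=\delta_k\Sigma_T+t(1-t)\Sigma_U+tv . \tag{9}
$$

The first and last terms are sums of admissible squares. So is the middle term, by Eq. (7): the polynomials being squared have degree at most $(m-1)+2=k$ in each $u_i$ and in each $\bar u_i$. Thus $L(v)\ge-\delta_kL(1)$. Moreover $1-v=(1-t)+|y|^2$ gives $L(v)\le L(1)$.

*Conclusion.* Take an optimal pair $\sigma_\pm$, with functionals $L_\pm$, and put $s=\operatorname{Tr}\sigma_-=\mathcal{AN}^{(k)}(\rho)$. We have

$$
v=N!\,\langle u|P_{\mathcal A}G^\dagger(1-r[\omega_r])GP_{\mathcal A}|u\rangle .
$$

The last constraint in Eq. (4) therefore yields

$$
p(1-rf)=L_+(v)-L_-(v)\ge-\delta_k(1+s)-s .
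$$

This is Eq. (5). ∎

### Absence of a Filter-Invariant Test

For a linear map $X$ from $\mathrm{span}(e_1,\dots,e_N)$ to its orthogonal complement, define the unnormalised determinant

$$
|X\rangle=(e_1+Xe_1)\wedge\dots\wedge(e_N+Xe_N).
$$

Let $S_0=e_1\wedge\dots\wedge e_N$. The remaining coordinates of $|X\rangle$ are the minors of $X$, up to sign. These are linearly independent polynomials, so the vectors $|X'\rangle=|X\rangle-S_0$ span $S_0^\perp$. For Hermitian $W$, let $w_W(X)=\langle X|W|X\rangle$, regarded as a real polynomial in $\operatorname{Re}X$ and $\operatorname{Im}X$.

The first lemma is the step that uses the Pauli principle.

**Lemma 1.** If $w_W$ is a sum of squares of real polynomials, then $W\ge0$ on $S_0^\perp$.

*Proof.* Write $w_W=\sum_jq_j^2$. For vectors $a,b$ and $s\in\mathbb C$, the state $|X+s\,ab^T\rangle$ is affine in $s$, because $a\wedge a=0$. Along this line $w_W$ grows at most quadratically. Each $q_j$ is therefore affine in $(\operatorname{Re}s,\operatorname{Im}s)$. Applying $\partial_s\partial_{\bar s}$ gives

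$$
\sum_{\alpha,i,\beta,l}a_\alpha b_i\bar a_\beta\bar b_l\,\frac{\partial^2q_j}{\partial X_{\alpha i}\,\partial\bar X_{\beta l}}=0\qquad\text{for all }a,b,X .
$$

The monomials $a_\alpha b_i\bar a_\beta\bar b_l$ are linearly independent, so all these mixed derivatives vanish. Hence $q_j=c_j+h_j+\bar h_j$, where $c_j$ is constant and $h_j$ is a holomorphic polynomial with $h_j(0)=0$.

Comparing the monomials that contain both $X$ and $\bar X$ gives $\langle X'|W|X'\rangle=2\sum_j|h_j(X)|^2$. Treating $X$ and $\bar X$ as independent variables extends this to

$$
\langle X_1'|W|X_2'\rangle=2\sum_j\overline{h_j(X_1)}\,h_j(X_2).
$$

So $W\ge0$ on the span of the vectors $|X'\rangle$, which is $S_0^\perp$. ∎

We also need the standard factorisation of a semidefinite description [18]. Restrict $Y$ to the range of a feasible matrix of maximal rank, so that some feasible $Y$ is positive definite. Strong duality then shows that, whenever $\operatorname{Tr}V\rho\ge0$ on $K$, there are $Z_V\ge0$ and $c_V\ge0$ such that

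$$
\operatorname{Tr}V\mathcal L(Y)=\operatorname{Tr}Z_VY+c_V\qquad\text{for all feasible }Y. \tag{10}
$$

The second lemma adapts the rescaling argument of Scheiderer and Fawzi [14,15]. Filters provide the required translations and dilations.

**Lemma 2.** Let $K$ be a sound test. If $\operatorname{Tr}W\hat g\rho\hat g^\dagger\ge0$ for all $\rho\in K$ and all invertible $g$, then $w_W$ is a sum of squares of real polynomials.

*Proof.* We use two facts from semialgebraic geometry [19]. A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic function on a real vector space is analytic outside a set of lower dimension.

By soundness we can select a feasible $Y(X)$ with $\mathcal L(Y(X))=|X\rangle\langle X|/\langle X|X\rangle$. The function $\langle X|X\rangle^{1/2}$ and the entries of $(\langle X|X\rangle Y(X))^{1/2}$ are then analytic on some ball, with centre $X_0$. Let $\mathcal U$ be their finite-dimensional real span. By Eq. (10), if $V$ is nonnegative on $K$, then $w_V$ is a sum of squares of elements of $\mathcal U$ on this ball.

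For $\eta>0$, define $g$ by

$$
g(x+x')=x+(x'-X_0x)/\eta,
$$

where $x\in\mathrm{span}(e_1,\dots,e_N)$ and $x'$ lies in the complement. Then $\hat g|X_0+\eta X\rangle=|X\rangle$. Taking $V=\hat g^\dagger W\hat g$, we find that $w_W(X)$ is a sum of squares of functions $h(X_0+\eta X)$ with $h\in\mathcal U$. This holds on the unit ball for all small $\eta$.

Choose a basis $h_i$ of $\mathcal U$ adapted to the order of vanishing at $X_0$. Its leading Taylor terms $q_i$, homogeneous of degrees $d_i$, are then linearly independent. The functions $h_i^\eta(X)=\eta^{-d_i}h_i(X_0+\eta X)$ converge to $q_i$ uniformly on the unit ball, and

$$
w_W=\sum_{i,j}H^\eta_{ij}\,h_i^\eta h_j^\eta,\qquad H^\eta\ge0 .
$$

Integrate this identity over the unit ball. The Gram matrix of the $h_i^\eta$ converges to a positive definite matrix, so $H^\eta$ stays bounded. A convergent subsequence gives $w_W=\sum_{i,j}H_{ij}q_iq_j$ with $H\ge0$. ∎

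**Proof of Theorem 2.** Suppose the claim fails for $\psi$ and $\epsilon$. Every invertible $g$ is a multiple of a filter, so $W=(1-\epsilon)1-[\psi]$ satisfies the hypothesis of Lemma 2. This hypothesis does not refer to a basis of orbitals. By Lemmas 1 and 2, $W\ge0$ on the orthogonal complement of *every* Slater determinant.

The vectors $e_1\wedge\dots\wedge e_{N-1}\wedge(ae_N+be_{N+1})$ form a two-dimensional space, so a nonzero one is orthogonal to $\psi$. Hence $\langle\psi|W|\psi\rangle\ge0$. This contradicts $\langle\psi|W|\psi\rangle=-\epsilon$. ∎

### Size Bounds

We use a theorem of Lee, Raghavendra and Steurer [20, Theorem 3.8]. Let $\mathbb E$ denote the uniform average on $\{\pm1\}^m$. Let $\varphi:\{\pm1\}^m\to[0,1]$, and suppose that a function $\mathcal D$ satisfies

- $\mathbb E\mathcal D=1$;
- $\mathbb E\mathcal Dh^2\ge0$ for all real $h$ of degree at most $D$;
- $\mathbb E\mathcal D\varphi<-\epsilon$, with $0<\epsilon\le1$.

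For $\ell\ge2m$, consider the matrix with entries $\varphi(x_I)$, indexed by $x\in\{\pm1\}^\ell$ and by the $m$-element subsets $I\subset\{1,\dots,\ell\}$. Its positive semidefinite rank is the smallest size of positive matrices $Z_I,Y_x$ with $\varphi(x_I)=\operatorname{Tr}Z_IY_x$. The theorem states that this rank is at least

$$
\left(\frac{c_0\,\epsilon\,\ell}{2D\,m^2\|\mathcal D\|_\infty\log\ell}\right)^{D/2}\left(\frac{\epsilon}{\|\mathcal D\|_\infty}\right)^{3/2}\sqrt{\mathbb E\varphi}, \tag{11}
$$

where $c_0>0$ is universal. Below, constants $C,C_1,C_2$ depend only on $F$.

On $\Lambda^2\mathbb C^4$ take $W=F\,1-[\omega]$, and use $S_0=e_1\wedge e_3$ as the reference determinant. Write $w(\xi)=w_W(X)$, where $\xi\in\mathbb R^8$ lists the real and imaginary parts of the $2\times2$ matrix $X$. This quartic is nonnegative, since $F>1/2$. Because $\omega\perp S_0$ and $\langle\omega|W|\omega\rangle<0$, Lemma 1 shows that it is not a sum of squares. The cone of sums of squares of quadratics is closed, so we can fix $\gamma>0$ such that $w+\gamma$ lies outside it.

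For an integer $D$, put

$$
B=D^{17},\qquad \eta=D^{-8},\qquad R=D^7,\qquad m=8B^2 .
$$

Split $y\in\{\pm1\}^m$ into eight blocks of $B^2$ signs. Let $\xi_a(y)$ be the sum of block $a$ divided by $B\eta$, and define $\varphi_0(y)=w(\xi(y))+\gamma$.

**Lemma 3.** For all sufficiently large $D$, every sum $s$ of squares of functions of degree at most $D$ satisfies $\mathbb E|\varphi_0-s|\ge B^{-9}$.

*Proof.* For $\zeta\in[-R,R]^8$, set $\theta=\eta\zeta$, so that $|\theta_a|\le1/D$. Draw each block $a$ independently as follows. Choose $B$ positions uniformly at random and fill them with independent signs of mean $\theta_a$. Fill the other positions with a uniformly random string of sum zero. Denote this average by $\mathbb E_\zeta$.

The distribution is invariant under permutations within blocks, and each block sum has modulus at most $B$. By Stirling's formula, its density relative to the uniform distribution is at most $CB^8$. Each $\xi_a(y)$ has mean $\zeta_a$, variance at most $1/(B\eta^2)=1/D$, and fourth central moment $O(D^{-2})$. Consequently:

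- $\mathbb E_\zeta\varphi_0\le CR^4$ on $[-R,R]^8$;
- $\mathbb E_\zeta\varphi_0\to w(\zeta)+\gamma$ uniformly on $[-1,1]^8$ as $D\to\infty$.

Suppose that the lemma fails for arbitrarily large $D$. Along this sequence $|\mathbb E_\zeta s-\mathbb E_\zeta\varphi_0|\le C/B$, so $\mathbb E_\zeta s$ has the same two properties.

Condition on the chosen positions and on the zero-sum strings. For a multilinear $h$ of degree at most $D$ in the remaining independent signs, expansion about their means gives

$$
\mathbb E_\theta h^2=\sum_{|T|\le D}(\partial_Th)(\theta)^2\prod_{l\in T}\big(1-\theta_{a(l)}^2\big),
$$

where $a(l)$ is the block containing position $l$. Each product lies in $[1-1/D,1]$. Collecting all terms, we obtain a vector-valued polynomial $q(\zeta)$ of degree at most $D$ with

$$
(1-1/D)\,|q(\zeta)|^2\le\mathbb E_\zeta s\le|q(\zeta)|^2 .
$$

Thus $|q|\le CR^2$ on $[-R,R]^8$. Apply Markov's polynomial inequality three times to each unit linear functional of $q$. This bounds all third partial derivatives by $C(D^2/R)^3R^2=C/D$. On $[-1,1]^8$, therefore, $q$ is within $O(1/D)$ of its quadratic Taylor polynomial $q_2$. It follows that $|q_2|^2\to w+\gamma$, contradicting the choice of $\gamma$. ∎

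**Proof of Theorem 3.** By Lemma 3 and convex separation, there is a function $\chi$ with $|\chi|\le1$, with $\mathbb E\chi h^2\ge0$ for $\deg h\le D$, and with $\mathbb E\chi\varphi_0\le-B^{-9}$. Let $\varphi_{\max}=\max\varphi_0\le D^C$, and put

$$
\varphi=\frac{\varphi_0}{\varphi_{\max}},\qquad \mu=\frac{B^{-9}}{2\varphi_{\max}},\qquad \mathcal D=\frac{\chi+\mu}{\mathbb E(\chi+\mu)} .
$$

Since $0\le\mathbb E\chi\le1$, the hypotheses of Eq. (11) hold with $\epsilon=\mu/2$ and $\|\mathcal D\|_\infty\le2/\mu$. Also $\mathbb E\varphi\ge\gamma/\varphi_{\max}$. All these quantities are bounded above and below by fixed powers of $D$. Hence, for $\ell=D^{C_1}$ with a suitable integer $C_1$ and all large $D$, the matrix $\varphi_0(x_I)$ has positive semidefinite rank at least $e^D+1$.

We now realise this matrix with Slater determinants and filters. The matrix with coordinates $\xi(y)$ has the form $X(y)=\sum_{l=1}^my_lX_l$, with $\|X_l\|\le1$. If $d\ge2\ell+2$, choose orthonormal orbitals $u_0,\dots,u_\ell,u_0',\dots,u_\ell'$ and define

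$$
|x\rangle=\tfrac12\Big(u_0+\ell^{-1/2}\sum_{i=1}^\ell x_iu_i\Big)\wedge\Big(u_0'+\ell^{-1/2}\sum_{i=1}^\ell x_iu_i'\Big).
$$

For $I=\{i_1<\dots<i_m\}$ and $\kappa=(2m+2)^{-1/2}$, let $g_I$ act as

$$
u_0\mapsto\kappa\ell^{-1/2}e_1,\qquad u_0'\mapsto\kappa\ell^{-1/2}e_3,\qquad u_{i_l}\mapsto\kappa X_le_1,\qquad u_{i_l}'\mapsto\kappa X_le_3,
$$

and as zero on the orthogonal complement of these orbitals. Its Hilbert–Schmidt norm is at most one, so it is a filter. It satisfies $\hat g_I|x\rangle=\frac{\kappa^2}{2\ell}|X(x_I)\rangle$. The operator

$$
V_I=\frac{4\ell^2}{\kappa^4}\,\hat g_I^\dagger W\hat g_I+\gamma\,1
$$

therefore has $\langle x|V_I|x\rangle=\varphi_0(x_I)$.

For $\rho\in K$, the filter $g_I$ has either fidelity below $F$ or success probability below $p$. In both cases $\operatorname{Tr}W\hat g_I\rho\hat g_I^\dagger\ge-p$. So $V_I$ is nonnegative on $K$ whenever $p\le\gamma\kappa^4/(4\ell^2)$. By soundness, each $[x]$ is the image of a feasible matrix. Equation (10) then factorises $\varphi_0(x_I)$ with positive matrices of size $n+1$, which gives $n\ge e^D$.

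The conditions on $d$ and $p$ both hold if $\min(d,1/p)\ge D^{C_2}$. Choosing the largest such $D$ proves Eq. (6). ∎
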